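\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\mg}{\mathfrak m}
\renewcommand{\P}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\ra}{\rightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
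\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exs}{Examples}

\title{Brill-Noether loci, the Petri sheaf and linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{Introduction}

\medskip

The purpose of this paper is to determine when the Brill-Noether loci of a curve are defined, near a given point, by the minors of the Gieseker-Petri matrix.

Let $C$ be a smooth projective curve of genus $g$ over a field $k$. Unless stated otherwise, $k$ is algebraically closed of characteristic zero. For a vector bundle $E$ on $C$, the twisted Brill-Noether locus $W^r_{n,d}(E)$ is the subscheme of the moduli space $U(n,d)$ of stable bundles given by the condition $h^0(V\ot E)>r$. Fix $V\in U(n,d)$ and set
$$H=H^0(V\ot E),\quad H'=H^0(V^\vee\ot E^\vee\ot\om),\quad T=\Ext^1(V,V),\quad h=\dim H.$$
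Near $V$ the variation of cohomology is governed by a matrix of functions $M$ vanishing at $V$, and $W^r_{n,d}(E)$ is defined by its minors of size $h-r$. The linear part of $M$ is the Gieseker-Petri map
$$\mu=\mu_{V,E}:H\ot H'\ra T^*.$$
We call $(V,E)$ {\it linearizable} if $M$ can be turned into $\mu$ by a formal change of coordinates and multiplication by invertible matrices. In this case the formal neighborhoods of $V$ in all the loci $W^r_{n,d}(E)$ are given by the minors of $\mu$. When $E=\OO_C$ we omit $E$ from the notation.

The minors of $\mu$ go back to G.~Kempf's description of tangent cones \cite{K}. A.~Polishchuk proved that $(V,E)$ is linearizable whenever $\mu$ is injective (\cite{P}, Theorem 0.1 and its proof), and suggested that this assumption can be weakened. N.~Budur \cite{Bu} obtained the same conclusion in the \'etale topology. Some assumption is needed, as one sees already in genus $4$ (\cite{BD1}, Remark 4.3), and N.~Budur and A.-K.~Doan asked for further cases in which the conclusion holds (\cite{BD1}, Questions 4.10 and 4.11). Recently they proved it for all line bundles on hyperelliptic curves \cite{BD2}.

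Our main result replaces injectivity by a necessary and sufficient condition. The spaces $(\ker\mu_{V,E})^*$ are the fibers of a natural coherent sheaf $\PP_E$, which we call the {\it Petri sheaf} (see section \ref{petrisec}). Let
$$\nu(V,E)=\dim\Tor_1(\PP_E,k(V))$$
be the number of relations in a minimal presentation of $\PP_E$ at $V$. Let $\delta(\mu)$ be the dimension of the $\GL(H)\times\GL(H')$-orbit of $\ker\mu$ in the Grassmannian of subspaces of $H\ot H'$.

\begin{thm}\label{mainthm}
For every curve $C$, every stable bundle $V$ and every bundle $E$ one has $\nu(V,E)\ge\delta(\mu_{V,E})$. Equality holds if and only if $(V,E)$ is linearizable.
\end{thm}

When $\mu$ is injective both numbers are zero, and we recover Polishchuk's theorem. When $\dim\ker\mu=1$ the criterion amounts to computing the dimension of the locus where the Petri map has a kernel (Corollary \ref{corankone}).

A priori, linearizability is stronger than the existence of separate isomorphisms for the separate loci. The latter are characterized in general in Proposition \ref{oneideal}. Under Kempf's hypothesis there is no difference, and it is enough to look at one locus. By a {\it cone} we mean the spectrum of a graded algebra generated in degree one.

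\begin{thm}\label{conethm}
Assume that $H,H'\ne0$ and that $\mu(s\ot s')\ne0$ for all non-zero $s\in H$, $s'\in H'$. (The last condition always holds if $\rk E=1$.) Let $W$ be the Brill-Noether locus defined by the maximal minors of $M$. The following are equivalent:

\noindent (i) the formal neighborhood of $V$ in $W$ is isomorphic to that of the vertex of a cone;

\noindent (ii) for every $r<h$ the formal neighborhood of $V$ in $W^r_{n,d}(E)$ is isomorphic to that of zero in the subscheme of $T$ defined by the minors of $\mu$ of size $h-r$;

\noindent (iii) $(V,E)$ is linearizable.
\end{thm}

Next we find the weakest assumption on the linear map $\mu$ alone that can replace injectivity. For $u=(u_1,u_2)\in\End H\oplus\End H'$ let $\partial_1(u)$ be the restriction of $\mu\circ(u_1\ot1+1\ot u_2)$ to $\ker\mu$. We get linear maps
\begin{align*}
\partial_1&:\End H\oplus\End H'\ra\Hom(\ker\mu,\im\mu),\\
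\partial_2&:(\End H\oplus\End H')\ot T^*\ra\Hom(\ker\mu,S^2T^*),
\end{align*}
where $\partial_2(u\ot\ell)=\ell\cdot\partial_1(u)$. We call $\mu$ {\it rigid} if $\partial_1$ is surjective, and {\it quadratically rigid} if $\partial_2$ is surjective. An injective map has both properties.

\begin{thm}\label{rigidthm}
(a) If $\mu_{V,E}$ is quadratically rigid then $(V,E)$ is linearizable.

\noindent (b) If $\mu_{V,E}$ is rigid then $(V,E)$ is linearizable if and only if $W^{h-1}_{n,d}(E)$ is smooth at $V$, of any dimension.

\noindent (c) Conversely, let $\mu:H\ot H'\ra T^*$ be any linear map of finite-dimensional spaces that is not quadratically rigid. Then for every curve of genus $\dim T$ and every line bundle $V$ on it there is a bundle $E$ such that $\mu_{V,E}\simeq\mu$ and $(V,E)$ is not linearizable. If $\mu$ is not rigid either, then $E$ can be chosen so that in addition $W^{h-1}_{1,d}(E)$ is smooth at $V$.

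Parts (a) and (b) hold over an arbitrary field.
\end{thm}

Finally, we list all linearizable line bundles on the general curve of each gonality and on every trigonal curve. By Theorem \ref{conethm}, in degree $g-1$ this gives all the points at which the theta divisor is formally a cone. Recall that a bundle on $\P^1$ is {\it balanced} if the degrees of its summands differ by at most one.

\begin{thm}\label{gonalthm}
Let $\pi:C\ra\P^1$ be a general cover of given genus and degree $q\ge2$, and let $L$ be a line bundle on $C$. Write $\pi_*L=F_+\oplus\OO(-1)^{z}\oplus F_-$, where the summands of $F_+$ have degrees $\ge0$ and those of $F_-$ have degrees $\le-2$. Then $L$ is linearizable if and only if either $\mu_L$ is injective, or $z=0$ and both $F_+$ and $F_-$ are balanced.
\end{thm}

Here $\mu_L$ is injective exactly when the degrees of the summands of $\pi_*L$ are all $\le0$ or all $\ge-2$ (see M.~Coppens \cite{Co}, Theorem A).

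Now let $\pi$ be an arbitrary cover of degree $3$, and set $N=\pi^*\OO(1)$. Suppose that $\mu_L$ is not injective. Replacing $L$ by $\om\ot L^{-1}$ if necessary, which transposes $M$, we can write $L=N^e(B)$ with $B$ effective, $e\ge1$ and $h^0(L)=e+1$ (see section \ref{trigsec}). Define $c_1\le c_2$ and $\al_1\le\al_2$ by
$$\pi_*\om=\OO(-2)\oplus\OO(c_1)\oplus\OO(c_2),\qquad \pi_*(\om(-B))=\OO(-2)\oplus\OO(\al_1)\oplus\OO(\al_2).$$

\begin{thm}\label{trigthm}
In this situation $L$ is linearizable if and only if either $\al_2-\al_1\le1$, or $e=1$, $\al_1=c_1$ and $\al_2\le2c_1+1$.
\end{thm}

For special covers of degree $\ge4$ we do not obtain such a list, only the criteria above and the sufficient conditions of section \ref{appsec}.

\section{Matrices of formal power series}

This section contains the local algebra behind Theorems \ref{mainthm} and \ref{rigidthm}. Theorem \ref{numthm} is in the spirit of K.~Saito's numerical characterization of quasihomogeneous singularities \cite{Sa}.

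\subsection{Equivalence and the Euler field}

Let $H$, $H'$, $T$ be finite-dimensional vector spaces, with $a=\dim H$ and $b=\dim H'$. Let $R=k[[z_1,z_2,\ldots]]$ be the completed symmetric algebra of $T^*$, and let $\mg$ be its maximal ideal. We write $\Der=\oplus R\,\partial/\partial z_i$ and $\eps=\sum z_i\,\partial/\partial z_i$. Let $\MM=\Hom_k(H\ot H',R)$ be the module of $b\times a$ matrices over $R$.

The linear part of $M\in\mg\MM$ is denoted by $A$. We write $A(t):H\ra(H')^*$ for its value at $t\in T$, and $\mu$ for $A$ viewed as a map $H\ot H'\ra T^*$. Set $K=\ker\mu$.

\begin{defi}
The matrices $M$ and $G_1\phi(M)G_2$, where $G_1,G_2$ are invertible matrices over $R$ and $\phi$ is a $k$-automorphism of $R$, are called {\it equivalent}. The equivalence is {\it unipotent} if $G_i\equiv1\bmod\mg$ and $\phi\equiv\mathrm{id}\bmod\mg^2$. A matrix is {\it linearizable} if it is equivalent to a matrix of linear forms.
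\end{defi}

Composing with constant matrices and a linear substitution, one sees that a linearizable matrix is unipotently equivalent to its linear part. The next lemma is a variant of Poincar\'e's linearization of vector fields.

\begin{lem}\label{eulerlem}
Let $M\in\mg^j\MM$, $j\ge1$. Assume that $\xi(M)=jM+PM+MQ$, where $\xi\in\eps+\mg^2\Der$ and $P,Q$ have entries in $\mg$. Then $M$ is equivalent to its homogeneous part of degree $j$.
\end{lem}

\begin{proof}
The field $\xi$ acts on $\mg^l/\mg^{l+1}$ as multiplication by $l$. Hence $\xi-1$ is bijective on $\mg^2$, and there are coordinates $z_i'\equiv z_i\bmod\mg^2$ with $\xi(z'_i)=z'_i$.

For the same reason the operators $X\mapsto\xi(X)+XP$ and $X\mapsto\xi(X)+QX$ are bijective on square matrices with entries in $\mg$. So there are $G_1,G_2\equiv1\bmod\mg$ with $\xi(G_1)=-G_1P$ and $\xi(G_2)=-QG_2$. Then $\xi(G_1MG_2)=jG_1MG_2$, which means that the entries of $G_1MG_2$ are forms of degree $j$ in the $z'_i$.
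\end{proof}

\subsection{The numerical criterion}

For $M\in\mg\MM$ let $\TT\subset\MM$ be the submodule of all matrices $PM+MQ+\xi(M)$, where $P,Q$ are square matrices over $R$ and $\xi\in\Der$. Set $\PP(M)=\MM/\TT$ and $\nu(M)=\dim\Tor_1^R(\PP(M),k)$. An equivalence induces a semilinear isomorphism of the modules $\PP(M)$. Hence $\nu(M)$, like $\delta(\mu)$, depends only on the equivalence class of $M$.

\begin{thm}\label{numthm}
One has $\nu(M)\ge\delta(\mu)$, with equality if and only if $M$ is linearizable.
\end{thm}

\begin{proof}
Put $Z=\Tor_1^R(\PP(M),k)=(\TT\cap\mg\MM)/\mg\TT$. The constant term of an element of $\TT$ has the form $A(t)$, so it vanishes on $K$. Hence the linear part of an element of $\mg\TT$ vanishes on $K$, and restricting linear parts to $K$ defines a map
$$\lambda:Z\ra\Hom(K,T^*).$$
Let $\sigma$ be the map sending a pair of constant square matrices $(P,Q)$ to the class of $PM+MQ$ in $Z$. Then $\lambda\sigma=\partial_1$. This is the differential of the orbit map of $K$, so it has rank $\delta(\mu)$. Therefore $\nu(M)\ge\delta(\mu)$, and equality holds if and only if $\sigma$ is surjective and $\lambda$ is injective.

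Suppose that $M$ is linearizable. We may take $M=A$. If $PA+AQ+\xi(A)$ lies in $\mg\MM$, then the constant part of $\xi$ kills $A$, so $\xi(A)\in\mg\TT$. Thus $\sigma$ is surjective. If $\lambda\sigma(P,Q)=0$ then $PA+AQ$ factors through $\mu$. It is therefore equal to $\xi(A)$ for a vector field $\xi$ with linear coefficients, and lies in $\mg\TT$. Thus $\lambda$ is injective.

Conversely, assume that $\sigma$ is surjective and $\lambda$ is injective. The matrix $\eps(M)-M$ lies in $\TT\cap\mg^2\MM$, so its class is killed by $\lambda$. Hence
$$\eps(M)-M=PM+MQ+\eta(M),$$
where $P,Q$ have entries in $\mg$ and $\eta\in\mg\Der$. It remains to remove the linear part of $\eta$. Comparing linear terms we see that this part kills $A$. So it has the form $\sum\ell_iv_i$, where the $\ell_i$ are linear forms and the $v_i$ are constant vector fields with $v_i(A)=0$. Then $v_i(M)\in\TT\cap\mg\MM$, and the surjectivity of $\sigma$ gives
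$$v_i(M)=P_iM+MQ_i+\eta_i(M)$$
with $P_i,Q_i$ matrices over $R$ and $\eta_i\in\mg\Der$. The field $\xi=\eps-\eta+\sum\ell_i(v_i-\eta_i)$ lies in $\eps+\mg^2\Der$ and satisfies
$$\xi(M)=M+\Big(P+\sum\ell_iP_i\Big)M+M\Big(Q+\sum\ell_iQ_i\Big).$$
Now apply Lemma \ref{eulerlem}.
\end{proof}

There is a similar criterion for a single ideal of minors. Let $f,f^0\in R^p$ be the columns formed by the $j\times j$ minors of $M$ and of $A$. Let $\TT_0\subset\mg^jR^p$ be the module of all $Pf+\xi(f)$, where $P$ is a matrix over $R$ and $\xi\in\mg\Der$.

\begin{prop}\label{oneideal}
The minimal number of generators of $\TT_0$ is at least the dimension of the $\GL_p\times\GL(T)$-orbit of $f^0$. Equality holds if and only if $R/(f)\simeq R/(f^0)$.
\end{prop}

\begin{proof}
The tangent space to the orbit is the image of $\TT_0$ in $(\mg^j/\mg^{j+1})^p$. This gives the inequality, and shows that equality means $\TT_0\cap\mg^{j+1}R^p=\mg\TT_0$. In that case $\eps(f)-jf\in\mg\TT_0$, so $f$ is equivalent to $f^0$ by Lemma \ref{eulerlem}.

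Conversely, an isomorphism of the quotients lifts to an automorphism of $R$. Two systems of $p$ generators of an ideal in a local ring differ by an invertible matrix, so $f$ is equivalent to $f^0$. The condition $\TT_0\cap\mg^{j+1}R^p=\mg\TT_0$ is invariant under equivalence. It holds for $f^0$, since then $\TT_0$ is generated by forms of degree $j$.
\end{proof}

\subsection{Rigid linear parts}

Choose linear coordinates $(x,y)$ such that the $x_i$ form a basis of $\im\mu$, and let $I=(x)\subset R$. Denote by $\bar\mu$ the map $\mu$ with the target replaced by $\im\mu$. The proof of the next lemma is the usual iteration from the theory of finite determinacy (cf.~\cite{GP}). It works over any field.

\begin{lem}\label{detlem}
The matrix $M$ is linearizable in each of the following cases:

\noindent (1) $\mu$ is rigid and $M-A\in I\MM$;

\noindent (2) $\bar\mu$ is quadratically rigid and $M-A\in I^2\MM$.
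\end{lem}

\begin{proof}
Let $j\in\{1,2\}$ be the number of the case. A matrix vanishes on $K$ if and only if it has the form $\xi(A)$ with $\xi=\sum\xi_i\,\partial/\partial x_i$. So the assumption on $\mu$ says that every matrix of forms of degree $j$ in $x$ equals $PA+AQ+\xi(A)$, where the entries of $P,Q$ are forms of degree $j-1$ in $x$ and the $\xi_i$ are forms of degree $j$ in $x$.

Suppose that $M-A\in(I^j\cap\mg^l)\MM$ with $l\ge2$. Its part of degree $l$ is a combination of such matrices, with coefficients of degree $l-j$. So it equals $PA+AQ+\xi(A)$, where $P,Q$ have entries in $I^{j-1}\cap\mg^{l-1}$ and $\xi_i\in I^j\cap\mg^l$. Define $\phi(x_i)=x_i-\xi_i$, $\phi(y_i)=y_i$. Then
$$(1-P)\phi(M)(1-Q)-A\in(I^j\cap\mg^{l+1})\MM.$$
The composition of these equivalences for $l=2,3,\ldots$ converges.
\end{proof}

\begin{lem}\label{badlem}
If $\mu$ is not quadratically rigid, there is a matrix of quadratic forms $A_2$ such that $A+A_2$ is not linearizable. If $\mu$ is not rigid either, one can arrange that the entries of $A+A_2$ generate $I$.
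\end{lem}

\begin{proof}
If $A+A_2$ is unipotently equivalent to $A$, then comparing quadratic terms gives $A_2|_K\in\im\partial_2$. This proves the first assertion. It also proves the second when $\mu$ is surjective, since then $I=\mg$.

Otherwise take $A_2=y_1A_1(x)$, where $A_1$ is a matrix of linear forms in $x$ with $A_1|_K\notin\im\partial_1$. The entries of $A+A_2$ generate $I$ by Nakayama's lemma. The coefficient of $y_1$ in any element of $\im\partial_2$ lies in $\im\partial_1$, so $A_2|_K\notin\im\partial_2$.
\end{proof}

\section{Cohomology matrices}

\subsection{The Petri sheaf}\label{petrisec}

Let $U$ be an affine \'etale neighborhood of $V$ in $U(n,d)$ carrying a universal bundle $\mathcal V$. The direct image $Rp_{2*}(p_1^*E\ot\mathcal V)$ is represented by a two-term complex of vector bundles. After shrinking $U$ and splitting off an acyclic summand, this complex is a matrix $M:H\ot\OO_U\ra(H')^*\ot\OO_U$ vanishing at $V$. We call $M$ the {\it cohomology matrix}. Near $V$ it is unique up to multiplication by invertible matrices. At any point $V'\in U$ the derivative of $M$ induces a map from the tangent space to $\Hom(\ker M(V'),\operatorname{coker}M(V'))$. This map is the cup product, so it is dual to $\mu_{V',E}$ (see \cite{ACGH}, Ch.~IV, and \cite{P}, 3.1).

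\begin{defi}
The {\it Petri sheaf} $\PP_E$ on $U$ is the cokernel of the map
$$T_U\ra\operatorname{coker}M\ot\operatorname{coker}M^t,\qquad\xi\mapsto\xi(M).$$
\end{defi}

The target is the sheaf of matrices modulo those of the form $PM+MQ$. Thus $\PP_E$ does not depend on the choice of the complex. Its fiber at $V'$ is $(\ker\mu_{V',E})^*$, and its completion at $V$ is the module $\PP(M)$ over $R=\hat\OO_{U,V}$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
The ring $R$ is a power series ring, and $\nu(V,E)=\nu(M)$. Apply Theorem \ref{numthm}.
\end{proof}

\begin{cor}\label{corankone}
Assume that $\ker\mu_{V,E}$ is spanned by one tensor, of rank $s\ge1$. Then the locus where the Petri map is not injective has codimension at least $s(\dim H+\dim H'-s)-1$ at $V$. Equality holds if and only if $(V,E)$ is linearizable.
\end{cor}

\begin{proof}
The number in the statement is $\delta=\delta(\mu)$. We have $\PP(M)=R/J$, where $J$ defines the locus in question. The map $\lambda$ from the proof of Theorem \ref{numthm} becomes $J/\mg J\ra\mg/\mg^2$, and its rank is at least $\delta$. So $J$ contains a prime ideal $J'$ generated by $\delta$ members of a coordinate system. Each of the conditions $\nu(M)=\delta$ and $\operatorname{ht}J=\delta$ is equivalent to $J=J'$.
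\end{proof}

We call two subspaces of tensor products {\it isomorphic} if they correspond under isomorphisms of the factors.

\begin{lem}\label{etalelem}
Assume that $(V,E)$ is linearizable. Then one can choose $U$, $M$ and an \'etale map $f:U\ra T$ with $f(V)=0$ so that $M=A\circ f$. For $V'\in U$ and $t=f(V')$ one has
$$\ker\mu_{V',E}\simeq\ker\mu_{V,E}\cap\big(\ker A(t)\ot\ker A(t)^*\big)\subset\ker A(t)\ot\ker A(t)^*.$$
In particular, near $V$ the scheme $W^{h-1}_{n,d}(E)$ is smooth, and the isomorphism class of the kernel of the Petri map is constant along it.
\end{lem}

\begin{proof}
Apply Artin approximation \cite{Ar}, modulo $\mg^2$, to the equation $G_1MG_2=A(f)$ with unknowns $G_1,G_2,f$. The remaining assertions follow from the description of the Petri map as a derivative of $M$.
\end{proof}

\begin{prop}\label{constprop}
Assume that $\bar\mu_{V,E}$ is quadratically rigid and that $W^{h-1}_{n,d}(E)$ is smooth at $V$. Assume also that the kernel of the Petri map has constant isomorphism class along $W^{h-1}_{n,d}(E)$ near $V$. Then $(V,E)$ is linearizable.
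\end{prop}

\begin{proof}
Let $x_1,\ldots,x_m$ be part of a coordinate system generating the ideal $I$ of $W^{h-1}_{n,d}(E)$, and write $M=\sum x_iA_i$. At a point of this locus the values of the $A_i$ form a basis of the annihilator of the kernel of the Petri map. Hence $(A_1,\ldots,A_m)$ maps this reduced scheme into one orbit of $\Gamma=\GL_m\times\GL(H)\times\GL(H')$.

The orbit map is smooth, so over $R/I$ our morphism lifts to $\Gamma$. Lift it further to an element of $\Gamma(R)$, and use this element to change the $x_i$ and the bases. Then the $A_i$ become constant modulo $I$, and Lemma \ref{detlem}(2) applies.
\end{proof}

\subsection{Cones}

\begin{proof}[Proof of Theorem \ref{conethm}]
Clearly (iii) implies (ii) and (ii) implies (i). Assume (i). Transposing $M$ if necessary, we may suppose that $a=\dim H\le b=\dim H'$. If $a=1$ then $\mu$ is injective, so let $a\ge2$. Then the ideal $J$ of $W$ is contained in $\mg^2$.

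First we recall Kempf's construction \cite{K}. By assumption the map $t\mapsto A(t)s$ is surjective for every $s\ne0$. So, after shrinking $U$, the scheme
$$X=\{(u,[s])\in U\times\P(H):M(u)s=0\}$$
is smooth of codimension $b$. The direct image of its Koszul resolution is the Eagon-Northcott complex of $M$. It follows that $W$ is normal of codimension $b-a+1$ with rational singularities, and that $X\ra W$ is birational. The module $\mathcal N=\operatorname{coker}M^t$ is resolved by the Buchsbaum-Rim complex (\cite{Ei}, A2.6). So it is a maximal Cohen-Macaulay $\OO_W$-module, and hence reflexive. It has rank one because $X\ra W$ is birational.

We claim that {\it for every vector field $\xi$ on $U$ with $\xi(J)\subset J$ one has $\xi(M)=PM+MQ$ for some $P,Q$.} We use the following result (\cite{GKK}, Corollary 4.7, and the Lefschetz principle). A normal variety has a resolution which is an isomorphism over the smooth locus and to which all vector fields lift.

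Let $Y\ra W$ be such a resolution. Extend the line bundle $\mathcal N|_{W_{\rm reg}}$ to a line bundle on $Y$. The obstruction to lifting $\xi$ to a first order differential operator on this bundle lies in $H^1(Y,\OO_Y)$. This group is zero, since $W$ is affine with rational singularities. Restricting back to $W_{\rm reg}$ and using reflexivity, we get an operator $D$ on $\mathcal N$ with $D(fs)=\xi(f)s+fD(s)$. Lift $D$ to an operator $\xi+Q'$ on $\OO_U^a$, where $Q'$ is a matrix. This operator preserves the image of $M^t$, so $\xi(M^t)+Q'M^t=M^tP'$ for some $P'$. This proves the claim.

The vector fields preserving $J$ form the kernel of a map of coherent sheaves. By flatness of completion, the claim therefore holds also for formal vector fields.

By (i), the ring $R/JR$ has a derivation that preserves the maximal ideal and induces the identity on the cotangent space. Lift it to $\xi\in\Der$. Since $J\subset\mg^2$, we have $\xi\in\eps+\mg^2\Der$. By the claim we can write $\xi(M)=M+PM+MQ$. The linear terms give $P(0)A(t)+A(t)Q(0)=0$ for all $t$.

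Let $s$ be an eigenvector of $Q(0)$ with eigenvalue $c$. The vectors $A(t)s$ fill $(H')^*$, so $P(0)=-c$. Then $A(t)(Q(0)-c)=0$ for all $t$, so $Q(0)=c$. Replacing $P,Q$ by $P+c$, $Q-c$ we can apply Lemma \ref{eulerlem}.
\end{proof}

\subsection{Bundles with a prescribed cohomology matrix}

\begin{prop}\label{realprop}
Let $V$ be a line bundle on a curve of genus $g\ge1$. There are formal coordinates $z_1,\ldots,z_g$ on the Jacobian at $V$ with the following property. Every matrix of polynomials in $z$ vanishing at $0$ is a cohomology matrix of $(V,E)$ over $R$ for some vector bundle $E$.
\end{prop}

\begin{proof}
Twisting $E$, we may assume that $V=\OO_C$. Let $\LL$ be the Poincar\'e bundle on $C\times\Spec R$. The bundle $\UU=\LL/\mg^2\LL$ on $C$ is the universal extension of $\OO_C$ by $H^1(\OO_C)^*\ot\OO_C$. Hence $h^0(\UU^\vee)=1$.

A bundle $F$ with $H^1(F)\ne0$ has an elementary modification $F\subset F'$ of colength one with $h^1(F')=h^1(F)-1$ and $H^0(F')=H^0(F)$. Indeed, it suffices to choose $F'$ so that a given non-zero map $F\ra\om$ does not extend to it. Repeating this we get a bundle $E_+\supset\UU^\vee$ of the same rank, with $h^0(E_+)=1$ and $h^1(E_+)=0$. Let $E_-$ be a general line bundle of degree $g-2$, so that $h^0(E_-)=0$ and $h^1(E_-)=1$.

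The $R$-modules $H^0(\LL\ot E_+)$ and $H^1(\LL\ot E_-)$ are free of rank one and commute with base change. The cup product gives a $k$-linear map
$$\gamma:\Ext^1(E_+,E_-)\ra\Hom_R(H^0(\LL\ot E_+),H^1(\LL\ot E_-))\simeq R.$$
We claim that $\gamma$ is surjective modulo $\mg^2$. The inclusion $s:E_+^\vee\ra\UU$ is an element of $H^0(\UU\ot E_+)\simeq R/\mg^2$. It is a generator, because its composition with $\UU\ra\OO_C$ is non-zero. Evaluation on $s$ identifies $\gamma\bmod\mg^2$ with the map $H^1(E_+^\vee\ot E_-)\ra H^1(\UU\ot E_-)$ induced by $s$. This map is surjective since the cokernel of $s$ is a torsion sheaf.

Rescaling by a unit, we may thus assume that $\im\gamma$ contains $1$ and a coordinate system $z_1,\ldots,z_g$. Then every matrix with entries of degree $\le1$ in $z$ is the connecting homomorphism of some extension
$$0\ra E_-^{\oplus b'}\ra E\ra E_+^{\oplus a'}\ra0$$
tensored with $\LL$. So it represents $R\Gamma(\LL\ot E)$.

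Arbitrary polynomial matrices reduce to this case by Higman's trick. After adding an acyclic summand $R\stackrel{1}{\ra}R$ to the complex, row and column operations replace an entry $f+uv$ by the block $\left(\begin{smallmatrix}f&u\\-v&1\end{smallmatrix}\right)$. Finitely many such steps remove all monomials of degree $\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidthm}]
(b) The ideal of $W^{h-1}_{n,d}(E)$ is generated by the entries of $M$, so smoothness is necessary. If it holds, choose coordinates in which this ideal is $(x)$ and apply Lemma \ref{detlem}(1).

(a) If $\mu$ is injective then (b) applies. Otherwise the surjectivity of $\partial_2$ forces $T^*\cdot\im\mu=S^2T^*$, so $\mu$ is surjective. Then $I=\mg$ and Lemma \ref{detlem}(2) applies.

(c) Apply Proposition \ref{realprop} to the matrix $A+A_2$ of Lemma \ref{badlem}.
\end{proof}

\section{Applications}\label{appsec}

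From now on $E=\OO_C$ and $V=L$ is a line bundle.

\subsection{Pencils and points of small multiplicity}

\begin{lem}\label{scrolllem}
Let $\EE=\oplus_{i=1}^l\OO(\al_i)$ be a bundle on $\P^1$ with $0\le\al_1\le\ldots\le\al_l\le2\al_1+1$. Then the multiplication $H^0(\OO(1))\ot H^0(\EE(-1))\ra H^0(\EE)$ is quadratically rigid.
\end{lem}

\begin{proof}
Write this map as $\mu:H\ot H'\ra T^*$. We view a matrix with entries in a vector space $S$ as a map $H'\ot\OO(-1)\ra S\ot\OO$. Then $A$ is the first arrow in the exact sequence
$$0\ra H'\ot\OO(-1)\ra T^*\ot\OO\ra\EE\ra0.$$
Let $A_2:H'\ot\OO(-1)\ra S^2T^*\ot\OO$ be a matrix of quadratic forms. By assumption $\Ext^1(\EE,S^2\EE)=0$, so the induced map to $S^2\EE$ extends to $T^*\ot\OO$. This extension lifts to a map $\xi:T^*\ra S^2T^*$, because $S^2T^*\ra H^0(S^2\EE)$ is surjective.

Thus $A_2-\xi(A)$ lands in the kernel $\mathcal K$ of $S^2T^*\ot\OO\ra S^2\EE$. This kernel has the Koszul resolution
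$$0\ra\textstyle\bigwedge^2H'\ot\OO(-2)\ra H'\ot T^*\ot\OO(-1)\ra\mathcal K\ra0.$$
Since $H^1(\OO(-1))=0$, the map $A_2-\xi(A)$ lifts to an element of $\End H'\ot T^*$. Hence $A_2|_{\ker\mu}\in\im\partial_2$.
\end{proof}

Together with Theorem \ref{rigidthm}(a) this gives the following result for arbitrary curves.

\begin{cor}
Let $\pi:C\ra\P^1$ be given by a complete base point free pencil $L$ of degree $q$. Write $\pi_*\om=\OO(-2)\oplus\bigoplus\OO(c_i)$ with $c_1\le\ldots\le c_{q-1}$. If $c_{q-1}\le2c_1+1$ then $L$ is linearizable.
\end{cor}

Theorem \ref{trigthm} shows that $2c_1+1$ cannot be replaced by $2c_1+2$.

\begin{exs}
1. Let $L$ be a double point of the theta divisor with $\ker\mu_L\ne0$. The kernel is spanned by a tensor of rank $2$, so $\mu_L$ is rigid, and the tangent space to $W^1_{g-1}$ at $L$ has dimension $g-3$. If $C$ is not hyperelliptic then $\dim W^1_{g-1}\le g-4$ by Martens' theorem \cite{ACGH}. So the theta divisor is not formally a cone at $L$.

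2. Let $C$ be the normalization of a plane septic with seven nodes, no six of which lie on a conic. Then $g=8$, and for $L=\OO_C(1)$ the space $H'$ is the three-dimensional space of cubics through the nodes. The kernel of $\mu_L$ is non-zero since $9>8$. A relation $\ell_1f_1=\ell_2f_2$ between two such cubics, with $\ell_1,\ell_2$ independent linear forms, would put six nodes on a conic. Hence the kernel is spanned by one tensor of rank $3$.

So $\mu_L$ is rigid and surjective, and $W^2_7$ is a reduced point at $L$. By Theorem \ref{rigidthm}(b), the theta divisor is given at $L$ by the determinant on the space of traceless $3\times3$ matrices. Here $\mu_L$ is $2$-generic but not injective (cf.~\cite{BD1}, Question 4.10).
\end{exs}

\subsection{Covers of the line}

For a bundle $F$ on $\P^1$ set
$$K(F)=\ker\big(H^0(F)\ot H^0(F^\vee(-2))\ra H^0(F\ot F^\vee(-2))\big).$$
Let $x_0,x_1$ be a basis of $H^0(\OO(1))$. Splitting $F$, one sees that $K(F)$ is spanned by the elements $x_0u\ot x_1v-x_1u\ot x_0v$ with $u\in H^0(F(-1))$, $v\in H^0(F^\vee(-3))$. In particular, $K(F)\ne0$ if and only if $F$ has a summand of degree $\ge1$ and a summand of degree $\le-3$.

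\begin{lem}\label{torellilem}
If $\rk F=\rk F'$ and $K(F)\simeq K(F')\ne0$ then $F\simeq F'$.
\end{lem}

\begin{proof}
The contraction of $K(F)$ with a functional $\psi$ on the second factor is $\Lambda_\psi\cdot H^0(F(-1))\subset H^0(F)$. Here $\Lambda_\psi\subset H^0(\OO(1))$ is spanned by the forms $\psi(x_1v)x_0-\psi(x_0v)x_1$. Take for $\psi$ the evaluation at a point $p$ on a summand of positive degree of $F^\vee(-2)$. Then $\Lambda_\psi$ is the line of forms vanishing at $p$, and the contraction is $H^0(F(-p))$.

These subspaces are pairwise distinct, because $h^0(F(-2))<h^0(F(-1))$. So a two-dimensional $\Lambda_\psi$ gives a larger contraction. Thus the $H^0(F(-p))$ are exactly the non-zero contractions of minimal dimension.

The intersection of $j$ of them has dimension $h^0(F(-j))$. These numbers, for $j\ge0$, determine the summands of $F$ of degree $\ge0$. By symmetry, $K(F)$ determines the summands of degree $\le-2$. The rank then gives the multiplicity of $\OO(-1)$.
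\end{proof}

Let $\pi:C\ra\P^1$ be any finite morphism, $N=\pi^*\OO(1)$ and $F=\pi_*L$. Then $F^\vee(-2)=\pi_*(\om\ot L^{-1})$. The map $\mu_L$ is the multiplication defining $K(F)$, followed by the dual of the Kodaira-Spencer map $\kappa:H^1(\OO_C)\ra\Ext^1(F,F)$. Hence $\ker\mu_L\supset K(F)$, with equality if $\kappa$ is surjective.

Part (b) below extends to higher rank the argument of Budur and Doan \cite{BD2} for double covers.

\begin{prop}\label{balprop}
(a) If $F$ has exactly one summand $\OO(e)$ of non-negative degree, then $L=N^e(B)$ with $B$ effective, and $\ker\mu_L=K(F)$.

\noindent (b) Assume that $\ker\mu_L=K(F)$ and $F=F_+\oplus F_-$, where $F_+$ and $F_-$ are balanced, with summands of degrees $\ge0$ and $\le-2$ respectively. Then $L$ is linearizable.
\end{prop}

\begin{proof}
(a) The summand gives a non-zero map $N^e\ra L$. Let $B$ be its divisor. Then $\mu_L$ is the composition
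$$H^0(\OO(e))\ot H^0(F^\vee(-2))\ra H^0(F^\vee(e-2))=H^0(\om(-B))\subset H^0(\om).$$

(b) Let $\FF$ be the deformation of $F$ over $R$ obtained by pushing forward the Poincar\'e bundle. Since $\Ext^1(F_-,F)=0$, the inclusion of $F_-$ lifts to an inclusion $F_-\ot R\subset\FF$ of a subbundle. The quotient is $F_+\ot R$, since $\Ext^1(F_+,F_+)=0$. So the cohomology matrix $M$ is the cup product with an extension class in $\Ext^1(F_+,F_-)\ot\mg$, and therefore vanishes on $K(F)$.

Write $M=\sum f_iA_i$, where $(A_i)$ is a basis of the annihilator of $K(F)$. The equality $\ker\mu_L=K(F)$ says that the $f_i$ have independent linear parts. So they are part of a coordinate system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gonalthm}]
We may assume that $\mu_L$ is not injective. For $q=2$ both parts of Proposition \ref{balprop} apply, and we get the theorem of \cite{BD2}.

For $q\ge3$, H.~Larson proved that on a general cover $\kappa$ is surjective for all line bundles (\cite{La}, Theorem 1.2 and its proof). Thus $\ker\mu_{L'}=K(\pi_*L')$ for all $L'$, and sufficiency follows from Proposition \ref{balprop}(b).

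Conversely, let $L$ be linearizable. The map from the Jacobian to the stack of bundles on $\P^1$ is smooth, hence open. So any bundle $F'$ specializing to $F$ has the form $\pi_*L'$ with $L'$ in any given neighborhood of $L$. If $h^0(F')=h^0(F)$, then $K(F')\simeq K(F)\ne0$ by Lemma \ref{etalelem}, and so $F'\simeq F$ by Lemma \ref{torellilem}.

Apply this to the bundle $F'$ obtained by replacing $F_+\oplus\OO(-1)^z$ with the balanced bundle of the same rank and degree. We conclude that $F_+\oplus\OO(-1)^z$ is balanced. It has a summand of degree $\ge1$, so $z=0$. The same argument shows that $F_-$ is balanced.
\end{proof}

\begin{rem}
By \cite{La}, Theorem 1.2, every bundle $F$ of rank $q$ with $\dim\Ext^1(F,F)\le g$ occurs as $\pi_*L$. So all the cases in Theorem \ref{gonalthm} arise when $g$ is large.
\end{rem}

\subsection{Trigonal curves}\label{trigsec}

Let $\pi$ be any cover of degree $3$. For every line bundle $L$, one of the bundles $F=\pi_*L$ and $F^\vee(-2)$ has at most one summand of non-negative degree. By Proposition \ref{balprop}(a), {\it the equality $\ker\mu_L=K(\pi_*L)$ holds for all $L$}. The same proposition justifies the normalization $L=N^e(B)$ made in the introduction.

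\begin{proof}[Proof of Theorem \ref{trigthm}]
Put $\beta=\deg B$ and $\EE=\OO(\al_1)\oplus\OO(\al_2)$, so that $F=\OO(e)\oplus\EE^\vee(e-2)$. We have
$$\al_1\ge e-1,\quad\al_2\ge e+1,\quad\al_i\le c_i,\quad g=c_1+c_2+2=\al_1+\al_2+2+\beta.$$
The image of $\mu_L$ is the sum of the $H^0(\OO(\al_i))$ with $\al_i\ge e$. So the tangent space to $W^e=W^{h-1}_{1,d}$ at $L$ has dimension $\beta$ if $\al_1\ge e$, and $\beta+e$ otherwise. Also, $W^e$ contains the $\beta$-dimensional family of bundles $N^e(B')$, where $B'$ is effective of degree $\beta$.

\medskip

\noindent{\it Sufficiency.} If $\al_2-\al_1\le1$ then Proposition \ref{balprop}(b) applies. Suppose that $e=1$, $\al_1=c_1$ and $\al_2\le2c_1+1$. Then $\al_1\ge1$, so near $L$ the scheme $W^1$ is smooth and consists of the bundles $N(B')$. For $B'$ near $B$ the number $\al_1$ cannot decrease, by semicontinuity, and it cannot exceed $c_1$. So the splitting type, and with it the kernel of the Petri map, is constant along $W^1$. Now apply Lemma \ref{scrolllem} and Proposition \ref{constprop}.

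\medskip

\noindent{\it Necessity.} Assume that $L$ is linearizable and $\al_2-\al_1\ge2$.

\smallskip

\noindent{\it Step 1: $\al_1\ge e$ and $\al_1=c_1$.} By Lemmas \ref{etalelem} and \ref{torellilem}, near $L$ the scheme $W^e$ is smooth and all its points have direct image $F$. So they all have the form $N^e(B')$. Hence the tangent space has dimension $\beta$, and $\al_1\ge e$.

Moreover, a general divisor $B'$ of degree $\beta$ has the same invariants $\al_i$ as $B$. The bundle $\om\ot N^{-\al_1-2}(-B')$ therefore has $\al_2-\al_1-1>0$ independent sections. As $B'$ is general, it imposes $\beta$ independent conditions on the sections of $\om\ot N^{-\al_1-2}$. Thus
$$(c_2-\al_1-1)+\max(0,c_1-\al_1-1)=\al_2-\al_1-1+\beta.$$
This reads $\max(0,c_1-\al_1-1)=c_1-\al_1$, so $\al_1=c_1$.

\smallskip

\noindent{\it Step 2: $e=1$.} Suppose that $e\ge2$. We have $H^0(\EE)\subset H^0(\om)=T^*$. Consider those $t\in T$ that vanish on $H^0(\OO(\al_2))$ and restrict to a non-zero multiple of the evaluation at some point on $H^0(\OO(\al_1))$. They form an irreducible set of dimension $\beta+2$ whose closure contains $0$.

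For such $t$ the matrix $A(t)$ has rank one, and the subspace of Lemma \ref{etalelem} is isomorphic to $K(F')\ne0$, where
$$F'=\OO(e-1)\oplus\OO(e-1-\al_1)\oplus\OO(e-2-\al_2).$$
By Lemma \ref{torellilem} we get a $(\beta+2)$-dimensional family of line bundles $L'$ with $\pi_*L'\simeq F'$.

The first and last summands of $F'$ show that $L'=N^{e-1}(B'')$, where $B''$ is an effective divisor contained in a member of $|\om\ot N^{1-\al_2}|$. But
$$h^0(\om\ot N^{1-\al_2})\le\beta+h^0(\EE(1-\al_2))=\beta+2.$$
So such $L'$ depend on at most $\beta+1$ parameters, a contradiction.

\smallskip

\noindent{\it Step 3: $\al_2\le2c_1+1$.} The bundle $\om\ot N^{-c_2}$ has a non-zero section, so $3c_2\le2g-2$, that is, $c_2\le2c_1+2$. Since $\al_2=c_2-\beta$, we only need to exclude the case $L=N$, $c_2=2c_1+2$.

In this case $\pi_*\OO_C=\OO\oplus\OO(-m)\oplus\OO(-2m)$, where $m=c_1+2$. Let $y\in H^0(N^m)$ correspond to the middle summand. Since the degree of $\pi$ is prime, $1,y,y^2$ are generically independent. Comparing degrees, we see that they form a basis of $\pi_*\OO_C$ at every point.

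Let $\Pi=|N|\subset\Sym^3C$. Near $\Pi$, the variety $\Sym^3C$ is the scheme $X$ from the proof of Theorem \ref{conethm}. For the linear matrix $A$ the corresponding scheme is the total space of $\EE^\vee$, which contains the total space of $\OO(-c_1)$. So linearizability gives a smooth formal surface $S\supset\Pi$ in $\Sym^3C$. Its conormal bundle along $\Pi$ is the unique line subbundle of degree $c_2=2m-2$ in the conormal bundle $\EE$ of $\Pi$. We show that no such surface exists.

Let $x$ be an affine coordinate on $\P^1$. On a divisor close to a finite fiber of $\pi$ there is a unique relation $x=t+uy+vy^2$. Conversely, this equation cuts out the divisor near the fiber. So $(t,u,v)$ are coordinates along the affine part of $\Pi=\{u=v=0\}$. Define $(t',u',v')$ in the same way, using $x'=1/x$ and $y'=y/x^m$. Modulo the ideal $(u^3,uv,v^2)$ we have
$$x'=\frac1t-\frac{uy+vy^2}{t^2}+\frac{u^2y^2}{t^3},\qquad uy=t^muy'+mt^{2m-1}u^2y'^2.$$
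Therefore, modulo the same ideal,
$$t'=t^{-1},\qquad u'=-t^{m-2}u,\qquad v'=-t^{2m-2}v-(m-1)t^{2m-3}u^2.$$
Thus $dv$ and $dv'$ span the subbundle of degree $2m-2$. So $S$ has equations $v=f(t)u^2+\ldots$ and $v'=f_1(t')u'^2+\ldots$ in the two charts, where $f$ and $f_1$ are polynomials. Substituting, we get
$$t^2f(t)+(m-1)t=-f_1(t^{-1}).$$
Comparing the coefficients of $t$ gives $m=1$, which is impossible.
\end{proof}

\end{document}
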